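\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathrm{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\T}{{\mathsf{T}}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Cb}{\overline{\mathcal{C}}}
\newcommand{\g}{\boldsymbol{\gamma}}
\newcommand{\m}[1]{\mathbf{#1}}

\title{Unconstrained Models for Correlation Matrices:\\
Limits to the Interpretability of Their Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A long-standing problem in covariance modelling is to find parameters
which are both unconstrained and interpretable. We prove that this is
impossible if each parameter is to describe a small number of the
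correlations, and we quantify the conflict almost exactly. Consider any
map from $\mathbb{R}^M$ to $K\times K$ correlation matrices. If each
parameter acts on at most $s$ correlations, then all the matrices that
the map can produce are within $2s\lceil\log_2(2MK)\rceil$ of each other
in spectral norm. This needs no regularity conditions and is sharp up to
the logarithm. In every one-to-one continuous parametrization of all
correlation matrices, the average parameter acts on at least $(2K-4)/3$
correlations, against $(2K-1)/3$ for the Cholesky parametrization. If
the parametrization also respects reordering and sign reversal of the
variables, and $K\ge5$, then every parameter acts on every correlation.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In many multivariate studies the research questions concern the
correlations between the responses, and how they vary with covariates.
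A regression model for them has to produce a positive definite matrix at
each value of the covariates. Its coefficients should also tell the
analyst which correlations change, and by how much.

Previous research has found it difficult to have both. Following
\citet{pinheiro1996}, a method is called unconstrained if all values of
its parameters give a valid matrix. Many such methods are available, but
their parameters are related to the individual correlations only
indirectly. \citet{pourahmadi2011} identifies the construction of a
parametrization that is unconstrained and interpretable as a central
open problem of the subject. It is most acute when the responses have no
natural order. This was the situation of \citet{zhang2022}, who studied
correlations between four kinds of help exchanged within families. They
chose a separate linear model for each correlation, and developed a
constrained MCMC algorithm to keep the matrix positive definite. Their
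reason was that no known transformation gave coefficients for the
correlations themselves. This leaves open whether a better
transformation could do so, at least approximately or for small groups
of correlations.

In this paper we show that none can. We define the \emph{reach} of a
parameter as the number of correlations that it can change, and obtain
three kinds of results for $K\times K$ matrices. First, if all the
parameters have reach at most $s$, the correlations can vary on average
by only about $s/K$ over the entire parameter space. This rate is
attained. Second, the difficulty cannot be confined to a few nuisance
parameters. When the reaches in any unconstrained parametrization are
sorted, each is at least its counterpart in the Cholesky parametrization
minus one. Even a model that covers only the matrices with eigenvalues
in $[1/2,3/2]$ needs nearly $K(K-1)/2$ parameters with reach of nearly
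$\sqrt K$ or more. Third, a parametrization which treats $K\ge5$
responses symmetrically has the largest possible reach for every
parameter.

Methodologically, the main new tool is a random interpolation between
two parameter vectors, which at each step leaves a randomly chosen set of
correlations unchanged. Positive semidefiniteness then limits how far the
other correlations can move. The argument uses only the fact that the
parameter space is a product, so it applies to every link function.

Unconstrained models and reach are defined in Section~\ref{sec:models},
and related literature is reviewed in Section~\ref{sec:existing}.
Section~\ref{sec:results} gives the results, and
Section~\ref{sec:conclusions} discusses their implications and scope.
The proofs are in \ref{app:proofs}.

\section{Unconstrained models for correlation matrices}
\label{sec:models}

Let $K\ge3$, and let $f=ij$ index the $L=K(K-1)/2$ unordered pairs of
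distinct variables. Denote by $\C$ the set of positive definite
$K\times K$ correlation matrices and by $\Cb$ the positive semidefinite
ones. We write $\|\cdot\|$ for the spectral norm and $\lambda_{\min}$ for
the smallest eigenvalue.

\subsection{Link functions for the correlations given covariates}

We consider models where the correlation matrix given covariates $\m X$
is
\begin{equation}
\m R=\Psi(\g),\qquad \g=\boldsymbol\alpha^\T\m X\in\mathbb R^M .
\label{eq:model}
\end{equation}
This is valid for all $\boldsymbol\alpha$ and $\m X$ exactly when $\Psi$
maps all of $\mathbb R^M$ to correlation matrices. An
\emph{unconstrained link} is therefore any map
$\Psi:\mathbb R^M\to\Cb$. It need not be continuous, one-to-one or onto,
and $M$ may exceed $L$.

We say that $\Psi$ \emph{covers} a set $B\subseteq\C$ if there is a
continuous map $\sigma:B\to\mathbb R^M$ with $\Psi(\sigma(\m R))=\m R$
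for all $\m R\in B$. Continuity here excludes devices such as coding a
whole matrix in the digits of one parameter. An \emph{unconstrained
parametrization} is a homeomorphism $\Psi:\mathbb R^L\to\C$. It covers
$\C$, with $\sigma=\Psi^{-1}$.

\subsection{Effects of the parameters on individual correlations}
\label{sub:reach}

Parameter $t$ \emph{moves} correlation $f$ if a change in $\gamma_t$
alone can change $\Psi_f(\g)$. Its \emph{reach} $s_t$ is the number of
correlations that it moves. If $s_t=1$, the coefficients for $\gamma_t$
in (\ref{eq:model}) are effects on a single correlation. Reach is
unaffected by one-to-one transformations of the individual correlations,
such as Fisher's $z$.

We also allow for small effects outside the main targets of a parameter.
For an integer $s\ge1$ and $\eta\ge0$, call $\Psi$
\emph{$(s,\eta)$-local} if there are sets $F_1,\dots,F_M$ of at most $s$
pairs each such that, for every pair $f$,
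\begin{equation}
|\Psi_f(\g)-\Psi_f(\g')|\le\eta
\quad\text{whenever }\gamma_t=\gamma'_t\text{ for all $t$ with }f\in F_t.
\label{eq:local}
\end{equation}
Changing one coordinate at a time shows that $\Psi$ is $(s,0)$-local if
and only if $s_t\le s$ for all $t$. There is no limit on how many of the
$F_t$ may contain the same pair.

Our benchmark is the \emph{Cholesky parametrization}, also known as the
C-vine parametrization \citep{lewandowski2009}. It has a parameter
$\gamma_{ij}$ for each $i<j$, where $p_{ij}=\tanh\gamma_{ij}$ is the
partial correlation of variables $i$ and $j$ given $1,\dots,i-1$. Here
$\Psi(\g)=\m V\m V^\T$, where $\m V$ is lower triangular with
\[
V_{ji}=p_{ij}\prod_{k<i}(1-p_{kj}^2)^{1/2}\quad(i<j),\qquad
V_{jj}=\prod_{k<j}(1-p_{kj}^2)^{1/2}.
\]
The parameter $\gamma_{ij}$ enters only $V_{ji},\dots,V_{jj}$, so it can
move only the $K-i$ correlations $kj$ with $k\ge i$ and $k\ne j$. It
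moves all of them, because $\Psi_{ij}=p_{ij}$ and
$\Psi_{kj}=p_{ij}p_{ik}$ for $k>i$ when the other parameters are zero.
There are thus exactly $v$ parameters of reach $v$ for each
$v=1,\dots,K-1$, and the average reach is $(2K-1)/3$.

\section{Removing the constraint of positive definiteness: Existing
approaches}
\label{sec:existing}

One group of unconstrained methods relies on an ordering or a tree
structure for the responses. It includes the modified Cholesky
decomposition \citep{pourahmadi1999}, partial correlations on vines
\citep{bedford2002,lewandowski2009}, and regression models for partial
autocorrelations \citep{wang2013} or hyperspherical angles
\citep{zhang2015}. Their parameters can be interpreted as conditional
associations, which is useful when the conditioning sets have a
substantive meaning.

A second group avoids the ordering. \citet{archakov2021} showed that the
off-diagonal elements of $\log\m R$ are unconstrained coordinates for
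$\C$. \citet{zwiernik2025} extended this to a class of matrix functions
which includes the inverse, and \citet{archakov2026} showed that a
Box--Cox transformation of $\m R$ has the property exactly when its index
is non-positive. \citet{hansen2026} propose another parametrization and
examine how it reflects zero correlations. These results concern
particular constructions. It is elementary that a separate link for each
correlation cannot parametrize $\C$, because $\C$ is not a product of
intervals. We are not aware of earlier bounds on reach which grow with
$K$ and apply to all links.

The closest quantitative results come from optimization. Matrices of
bounded factor width are sums of positive semidefinite matrices with
small supports \citep{boman2005}. \citet{blekherman2022} and
\citet{song2023} bound how well this cone, its dual and related convex
sets approximate the positive semidefinite cone. Our example in
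Theorem~\ref{thm:range}(iii) uses the averaging over principal
submatrices that is familiar from this literature. Its lower bounds do
not apply to our problem, because we assume neither convexity nor any
such decomposition.

We also borrow several tools. The proof of Theorem~\ref{thm:range}(i)
uses the pinching inequality \citep{hayashi2002} and repeated random
colourings, as in \citet{alon1995}. Lemma~\ref{lem:rigid} is a version of
the known rigidity of lateration frameworks
\citep[see][]{alfakih2013,laurent2014}. Counting continuous parameters by
means of the Borsuk--Ulam theorem follows \citet{devore1989}.

\section{Limits to the interpretability of unconstrained parameters}
\label{sec:results}

\subsection{The range of a model whose parameters have small reach}

Our main result bounds the difference between any two matrices that a
local link can produce. It therefore bounds the total effect that any
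covariates can have in (\ref{eq:model}).

\begin{theorem}\label{thm:range}
Range of a local link: Let $\Psi$ be an $(s,\eta)$-local unconstrained
link, and let $\g,\g'\in\mathbb R^M$.
\begin{enumerate}[(i)]
\item With $\ell=\lceil\log_2(2MK)\rceil$,
\[
\|\Psi(\g')-\Psi(\g)\|\le\ell\,\{2s+(K-1)\eta\}.
\]
\item For every $a\ge1$ and $\varepsilon\in(0,1)$ there is a constant
$C=C(a,\varepsilon)$ such that, if $M\le K^a$,
\[
\frac1L\sum_f|\Psi_f(\g')-\Psi_f(\g)|
\le C\left(\frac{s}{K^{1-\varepsilon}}+\eta\right)\log K .
\]
\item Conversely, for each $s=1,\dots,K-1$ there is a smooth
$(s,0)$-local unconstrained link with $M\le2K^4$ which covers
$\{\m R\in\C:\lambda_{\min}(\m R)>1-s/(2K)\}$.
\end{enumerate}
\end{theorem}

Suppose, for example, that a model can represent just two situations,
one where all the correlations are $0$ and one where they are all $1/2$.
Neither matrix is close to singular. Their difference has norm
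$(K-1)/2$, so part (i) gives
\[
s\ge\frac{K-1}{8\ell}\qquad\text{or}\qquad\eta\ge\frac1{4\ell}.
\]
With polynomially many parameters, either some parameter has at least of
the order of $K/\log K$ targets, or some correlation can be shifted by
the order of $1/\log K$ by parameters that do not target it.

The link in part (iii) produces both the identity and the matrix with all
correlations equal to $s/(3K)$. Hence, when $\eta=0$ and $M$ is
polynomial in $K$, (i) is sharp up to a factor $O(\log K)$ and (ii) up
to a factor $K^{o(1)}$. The set in (iii) is a copy of $\C$ shrunk towards
the identity by the factor $s/(2K)$. Part (i) shows that no such link
can cover a copy with a factor larger than $O(s\log K/K)$.

\subsection{The reach of a typical parameter}

Theorem~\ref{thm:range} concerns the largest reach. It would still allow
a model where a few global parameters take care of positive definiteness
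and all the others are easy to interpret. The next two results rule this
out.

\begin{theorem}\label{thm:chol}
Near-optimality of the Cholesky parametrization: Let $\Psi$ be an
unconstrained link which covers $\C$.
\begin{enumerate}[(i)]
\item For each $s=0,\dots,K-2$, at least $L-\binom{s+2}{2}$ parameters
have reach greater than $s$.
\item At least one parameter has reach $K-1$ or more.
\item If $\Psi$ is an unconstrained parametrization then, for each
$k=1,\dots,L$, its $k$th largest reach is at least the $k$th largest
reach of the Cholesky parametrization minus one. In particular, its
average reach is at least $(2K-4)/3$.
\end{enumerate}
\end{theorem}

The proof of Theorem~\ref{thm:chol} uses nearly singular matrices. The
reach of a typical parameter must, however, grow with $K$ even if we are
interested only in matrices with condition number at most three.

\begin{theorem}\label{thm:cond}
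Well-conditioned matrices: Fix $a\ge2$ and $\varepsilon\in(0,1/2)$. For
all sufficiently large $K$, every unconstrained link with $M\le K^a$
which covers $\{\m R\in\C:\|\m R-\m I\|\le1/2\}$ has at least
$(1-\varepsilon)L$ parameters of reach greater than
$K^{1/2-\varepsilon}$.
\end{theorem}

\subsection{Parametrizations for unordered responses}

Suppose now that the $L$ parameters are arranged in a symmetric matrix
$\boldsymbol\Gamma=(\gamma_{ij})$ with zero diagonal. Call a
parametrization \emph{equivariant} if
\begin{equation}
\Psi(\m Q\boldsymbol\Gamma\m Q^\T)=\m Q\Psi(\boldsymbol\Gamma)\m Q^\T
\quad\text{for every signed permutation matrix }\m Q.
\label{eq:equiv}
\end{equation}
This says that the model does not depend on the order in which the
responses are listed or on the direction in which they are coded. It
holds for the matrix logarithm and for all the unconstrained Box--Cox
parametrizations.

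\begin{theorem}\label{thm:sym}
Reach of an equivariant parametrization: Let $\Psi$ be an equivariant
unconstrained parametrization.
\begin{enumerate}[(i)]
\item Each $\gamma_{ij}$ moves all the $2K-3$ correlations that involve
variable $i$ or variable $j$.
\item If $K\ge5$, each $\gamma_{ij}$ moves all the $L$ correlations.
\end{enumerate}
\end{theorem}

With the four responses of \citet{zhang2022}, each parameter of an
equivariant parametrization would thus act on at least five of the six
correlations. With one more response it would act on all ten.

\vspace*{1ex}
\noindent\textbf{Remark 1}: \emph{Partial correlations given all other
variables}. Inverting a matrix in $\C$ and rescaling it to unit diagonal
is a homeomorphism of $\C$ which commutes with signed permutations. The
off-diagonal elements of the result are the negatives of these partial
correlations. For unconstrained parametrizations,
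Theorems~\ref{thm:chol} and~\ref{thm:sym} therefore hold also when reach
is counted in terms of them.

\vspace*{1ex}
\noindent\textbf{Remark 2}: \emph{Links that are simple on part of the
parameter space}. Reach refers to all parameter values. A link can equal
$\m I+\boldsymbol\Gamma$ wherever
$\lambda_{\min}(\m I+\boldsymbol\Gamma)\ge0.01$, say, and shrink
$\boldsymbol\Gamma$ towards zero elsewhere. Its coefficients are then
effects on single correlations for as long as the linear predictor stays
in that region. Requiring it to stay there is again a positive
definiteness constraint on the coefficients.

\section{Conclusions}
\label{sec:conclusions}

We have shown that a model for a large correlation matrix cannot at the
same time be unconstrained, allow substantial changes in the
correlations, and have parameters which each describe a few of them.
This answers the problem of \citet{pourahmadi2011} in the negative when
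interpretability refers to the pairwise correlations, as it does in
\citet{zhang2022}. It does not affect interpretations in terms of
sequential conditional associations. Analysts who need coefficients for
the correlations themselves have to restrict the parameter space, as in
the constrained methods of \citet{barnard2000} and \citet{zhang2022}, or
accept a model with a narrow range. Among unconstrained
parametrizations, the Cholesky parametrization can be improved by at
most one correlation per parameter.

Some finer questions remain. We do not know whether the logarithm in
Theorem~\ref{thm:range}(i) is needed, whether the loss of one in
Theorem~\ref{thm:chol}(iii) can be removed, whether the exponent $1/2$
in Theorem~\ref{thm:cond} is the best possible, or whether
Theorem~\ref{thm:sym}(ii) holds for $K=4$.

\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}
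\renewcommand{\thesection}{Appendix \Alph{section}}
\renewcommand{\thelemma}{A.\arabic{lemma}}

\section{Proofs of the theorems in Section \ref{sec:results}}
\label{app:proofs}

For symmetric matrices, write $\langle\m A,\m B\rangle=\tr(\m A\m B)$ and
$|\m A|_1=\sum_{i\ne j}|A_{ij}|$. Both bounds in Theorem~\ref{thm:range}
follow from the next lemma, which holds for matrices of any size.

\begin{lemma}\label{lem:interp}
Let $\Psi$ be an unconstrained link which satisfies (\ref{eq:local}), and
let $\m A$ be symmetric with zero diagonal. Let $(\m Y,G)$ take finitely
many values, where $\m Y$ is a random positive semidefinite matrix and
$G$ a random set of pairs. Suppose that
\begin{enumerate}[(a)]
\item $Y_f=-A_f$ for every pair $f\notin G$;
\item $\E Y_f=0$ for every pair $f$;
\item $\Pr(F_t\cap G=\emptyset)\ge p$ for every $t$.
\end{enumerate}
Then, for all $\g,\g'$ and all integers $\ell\ge1$,
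\[
\langle\m A,\Psi(\g')-\Psi(\g)\rangle
\le\ell\,\bigl(\E\tr\m Y+\eta\,\E|\m Y+\m A|_1\bigr)
+2M(1-p)^\ell|\m A|_1 .
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:interp}]
Let $(\m Y_k,G_k)$, $k=1,\dots,\ell$, be independent copies of
$(\m Y,G)$. Define $\g^{(0)}=\g$ and
\[
\gamma^{(k)}_t=
\begin{cases}
\gamma_t&\text{if $F_t$ meets each of }G_1,\dots,G_k,\\
\gamma'_t&\text{otherwise.}
\end{cases}
\]
Let $\m R_k=\Psi(\g^{(k)})$ and $\m D_k=\m R_k-\m R_{k-1}$. Each $\m R_k$
is a correlation matrix, because $\Psi$ is unconstrained, so $\m D_k$ has
zero diagonal.

Suppose that $f\in G_k$. Every $F_t$ that contains $f$ then meets $G_k$,
so $\gamma_t^{(k)}=\gamma_t^{(k-1)}$ for all such $t$. By
(\ref{eq:local}), element $f$ of $\m D_k$ is at most $\eta$ in absolute
value. At pairs outside $G_k$, the matrix $\m Y_k+\m A$ vanishes by (a).
Therefore
$\langle\m Y_k+\m A,\m D_k\rangle\le\eta|\m Y_k+\m A|_1$. Since $\m Y_k$
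and $\m R_k$ are positive semidefinite,
\[
0\le\langle\m Y_k,\m R_k\rangle
\le\langle\m Y_k,\m R_{k-1}\rangle-\langle\m A,\m D_k\rangle
+\eta|\m Y_k+\m A|_1 .
\]
The matrix $\m R_{k-1}$ has unit diagonal and is independent of $\m Y_k$,
so (b) gives $\E\langle\m Y_k,\m R_{k-1}\rangle=\E\tr\m Y$. Taking
expectations and summing over $k$,
\[
\E\langle\m A,\m R_\ell-\Psi(\g)\rangle
\le\ell\,\bigl(\E\tr\m Y+\eta\,\E|\m Y+\m A|_1\bigr).
\]
Finally, (c) gives $\Pr(\g^{(\ell)}\ne\g')\le M(1-p)^\ell$, and
$\langle\m A,\Psi(\g')-\m R_\ell\rangle$ is at most $2|\m A|_1$ on this
event and zero outside it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}]
Write $\boldsymbol\Delta=\Psi(\g')-\Psi(\g)$.

(i) Let $\m x$ be a unit vector and $\m A$ the off-diagonal part of
$\m x\m x^\T$. Then
$\langle\m A,\boldsymbol\Delta\rangle=\m x^\T\boldsymbol\Delta\m x$ and
$|\m A|_1=(\sum_i|x_i|)^2-1\le K-1$. Give each variable one of $n=2s$
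colours, independently and uniformly. Let $G$ be the set of pairs whose
two variables have the same colour. Let $\m x_c$ equal $\m x$ on the
variables of colour $c$ and zero elsewhere, and put
\[
\m Y=n\sum_{c=1}^n\m x_c\m x_c^\T-\m x\m x^\T .
\]
As $\m x=\sum_c\m x_c$, this is positive semidefinite by the
Cauchy--Schwarz inequality. Its trace is $n-1$.

We have $Y_f=(n-1)A_f$ if $f\in G$, which has probability $1/n$, and
$Y_f=-A_f$ otherwise. Hence (a) and (b) hold, and
$\E|\m Y+\m A|_1=|\m A|_1$. Each $F_t$ meets $G$ with probability at most
$s/n$, so (c) holds with $p=1/2$. Since $2^\ell\ge2MK$,
Lemma~\ref{lem:interp} gives
\[
\m x^\T\boldsymbol\Delta\m x\le\ell\{2s-1+(K-1)\eta\}+1
\le\ell\{2s+(K-1)\eta\}.
\]
Exchanging $\g$ and $\g'$ gives the same bound for
$-\m x^\T\boldsymbol\Delta\m x$.

(ii) Let $\pi=K^{-\varepsilon}/s$. We may assume that $\pi K\ge1$, as
otherwise the claim follows from $|\Delta_f|\le2$. Let $U$ be a random
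set which contains each variable independently with probability $\pi$,
and let $h=\lceil(a+4)/\varepsilon\rceil$. Regard each $F_t$ as a graph.
Call $U$ good if no $F_t$ contains a forest of $h$ edges whose vertices
all lie in $U$. Such a forest has more than $h$ vertices, so
\[
\Pr(U\text{ is not good})\le Ms^h\pi^h\le K^{a-\varepsilon h}\le K^{-4}.
\]
If $U$ is good, the pairs of $F_t$ within $U$ have a spanning forest with
fewer than $h$ edges, so they involve fewer than $2h$ variables.

Call a symmetric matrix with zero diagonal and off-diagonal elements
$\pm1$ a sign matrix. Fix a sign matrix $\m W$, of size $N$ depending
only on $h$, which contains every $2h\times2h$ sign matrix as a principal
submatrix. For example, place all of them along the diagonal and fill the
remaining positions with ones. By diagonal dominance, $N\m I+\m W$ is
positive definite.

Now fix a good $U$, and consider the link given by the $U\times U$
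submatrix of $\Psi$, with each $F_t$ restricted to the pairs within $U$.
Let $\m A$ be a sign matrix on $U$ with $A_f\Delta_f=|\Delta_f|$. For
$i\in U$ draw $\tau_i\in\{1,\dots,N\}$ and $y_i\in\{-1,1\}$, all
independently and uniformly, and put
\[
Y_{ij}=y_iy_j\,(N\m I+\m W)_{\tau_i\tau_j},\qquad
G=\{f\subseteq U:Y_f\ne-A_f\}.
\]
Then $\m Y$ is positive semidefinite with trace $N|U|$, conditions (a)
and (b) hold, and $|Y_f+A_f|\le N+1$. For any set of at most $2h$
variables, some choice of their $\tau_i$ and $y_i$ makes $Y_f=-A_f$ for
all pairs in that set. So (c) holds with $p=(2N)^{-2h}$.

Take $\ell=\lceil p^{-1}\log(2MK^2)\rceil$, which is at most $\log K$
times a constant depending on $a$ and $\varepsilon$.
Lemma~\ref{lem:interp} gives
\[
2\sum_{f\subseteq U}|\Delta_f|
\le\ell\{N|U|+\eta(N+1)|U|(|U|-1)\}+1 .
\]
If $U$ is not good, the left side is at most $2K^2$. Taking expectations
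over $U$,
\[
2\pi^2\sum_f|\Delta_f|\le\ell\{N\pi K+2\eta(N+1)\pi^2L\}+2 .
\]
Dividing by $2\pi^2L$ and using $\pi K\ge1$, we obtain
\[
\frac1L\sum_f|\Delta_f|\le\frac{\ell N+2}{\pi(K-1)}+\ell(N+1)\eta .
\]
This proves the claim, because $1/\{\pi(K-1)\}\le2sK^{\varepsilon-1}$.

(iii) By Bertrand's postulate there is a prime $q$ with $K\le q\le2K$.
For residues $u\ne0$ and $v$ modulo $q$, define the block
\[
B_{uv}=\bigl\{i\in\{1,\dots,K\}:(ui+v)\bmod q\in\{0,\dots,s\}\bigr\}.
\]
Each block has at most $s+1$ variables, and each variable is in
$(q-1)(s+1)$ blocks. Each pair $ij$ is in $s(s+1)$ blocks, because
$(u,v)\mapsto(ui+v,uj+v)$ is a bijection onto the ordered pairs of
distinct residues.

Give each block its own correlation matrix in the Cholesky
parametrization, and pad it with zeros to a $K\times K$ matrix
$\m C_{uv}$. Put
\[
\Psi=\frac{1}{(q-1)(s+1)}\sum_{u,v}\m C_{uv}.
\]
This is always a correlation matrix. Every parameter has reach at most
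$s$ by Section~\ref{sub:reach}, and $M\le q^2\binom{s+1}2\le2K^4$.

Let $\delta=s/(q-1)>s/(2K)$. If $\lambda_{\min}(\m R)>1-\delta$, then
$\m C=\m I+(\m R-\m I)/\delta$ is in $\C$. Choosing each $\m C_{uv}$ to be
the corresponding submatrix of $\m C$ gives
$\Psi=\m I+\delta(\m C-\m I)=\m R$. These parameter values depend
continuously on $\m R$.
\end{proof}

For the proof of Theorem~\ref{thm:chol}, let $\mathcal G_r$ be the set of
matrices in $\Cb$ of rank $r$ whose $r\times r$ principal submatrices are
all non-singular, where $1\le r\le K-1$.

\begin{lemma}\label{lem:rigid}
Let $\m P\in\mathcal G_r$. If $\m P'\in\Cb$ agrees with $\m P$ outside a
set $F$ of at most $K-1-r$ pairs, then $\m P'=\m P$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:rigid}]
We use induction on $K\ge r+1$. There is nothing to prove if $F$ is
empty, which includes the case $K=r+1$. Otherwise choose a variable $j$
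that belongs to a pair in $F$. Deleting it reduces $K$ by one and $|F|$
by at least one. By the induction hypothesis, $\m P'$ and $\m P$
therefore agree outside row and column $j$.

Since $|F|\le K-1-r$, there is a set $B$ of $r$ variables $i\ne j$ with
$ij\notin F$. The two matrices have the same principal submatrix on
$B\cup\{j\}$. It is singular, while its submatrix on $B$ is not. So there
is a vector $\m x$ supported on $B\cup\{j\}$, with $x_j=1$, such that
$\m x^\T\m P\m x=\m x^\T\m P'\m x=0$. Positive semidefiniteness gives
$\m P\m x=\m P'\m x=\m 0$. For every $i\ne j$ it follows that
$P'_{ij}=-\sum_{b\in B}P'_{ib}x_b=-\sum_{b\in B}P_{ib}x_b=P_{ij}$.
\end{proof}

\begin{lemma}\label{lem:stable}
Let $\Psi$ be an unconstrained link, $\mathcal K\subset\mathcal G_r$ a
compact set and $\varepsilon>0$. There is a $\delta>0$ with the following
property. If $\m P\in\mathcal K$, $\|\Psi(\g)-\m P\|<\delta$, and $\g'$
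differs from $\g$ only in parameters of reach at most $K-1-r$, then
$\|\Psi(\g')-\m P\|<\varepsilon$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:stable}]
Otherwise there are counterexamples $(\m P_n,\g_n,\g'_n)$ for
$\delta=1/n$. For $t=0,\dots,M$, let $\m R_{n,t}$ be the value of $\Psi$
when the first $t$ coordinates are taken from $\g'_n$ and the rest from
$\g_n$. By compactness we may pass to a subsequence along which
$\m P_n\to\m P\in\mathcal K$ and $\m R_{n,t}\to\m R_t\in\Cb$ for every
$t$. Then $\m R_0=\m P$.

If $s_t>K-1-r$, then $\m R_t=\m R_{t-1}$ by assumption. Otherwise these
two matrices agree outside the at most $K-1-r$ pairs that parameter $t$
moves. By Lemma~\ref{lem:rigid} and induction on $t$, $\m R_M=\m P$. This
contradicts $\|\m R_{n,M}-\m P_n\|\ge\varepsilon$.
\end{proof}

The next two proofs use the Borsuk--Ulam theorem: a continuous odd map
from a sphere centred at the origin of $\mathbb R^d$ to $\mathbb R^k$ has
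a zero if $k<d$.

\begin{proof}[Proof of Theorem \ref{thm:chol}]
(i) Let $r=K-1-s$ and $d=L-\binom{s+2}2$. We may assume that $d\ge1$.
Consider the $K\times r$ matrices $\m V$ with rows of unit length whose
top $r\times r$ block is lower triangular with positive diagonal. They
form a manifold of dimension
\[
\binom r2+(K-r)(r-1)=L-\binom{K-r+1}2=d ,
\]
on which $\m V\mapsto\m V\m V^\T$ is one-to-one by uniqueness of the
Cholesky factor. We have $\m V\m V^\T\in\mathcal G_r$ when every $r$ rows
of $\m V$ are linearly independent. This is an open condition, and it is
satisfied by the normalized rows $(1,i,\dots,i^{r-1})$ after a suitable
orthogonal transformation. So there is a continuous one-to-one map
$\m x\mapsto\m P(\m x)$ from the unit sphere of $\mathbb R^d$ to
$\mathcal G_r$.

Let $\mathcal K$ be its image, let
$\varepsilon=\min_{\m x}\|\m P(\m x)-\m P(-\m x)\|/2>0$, and take
$\delta$ from Lemma~\ref{lem:stable}. Choose $\tau\in(0,1)$ with
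$\tau K<\min(\delta,\varepsilon)$, and put
$\m R(\m x)=(1-\tau)\m P(\m x)+\tau\m I$. Then $\m R(\m x)\in\C$ and
$\|\m R(\m x)-\m P(\m x)\|\le\tau K$.

Suppose that fewer than $d$ parameters have reach greater than $s$, and
let $\sigma_*$ denote those coordinates of $\sigma$. The odd map
$\m x\mapsto\sigma_*(\m R(\m x))-\sigma_*(\m R(-\m x))$ then has a zero
$\m x$. Lemma~\ref{lem:stable}, with $\g=\sigma(\m R(\m x))$ and
$\g'=\sigma(\m R(-\m x))$, gives
$\|\m R(-\m x)-\m P(\m x)\|<\varepsilon$. Hence
$\|\m P(-\m x)-\m P(\m x)\|<2\varepsilon$, a contradiction.

(ii) Suppose that every reach is at most $K-2$. Apply
Lemma~\ref{lem:stable} with $r=1$, $\varepsilon=1$ and
$\mathcal K=\{\m J\}$, where $\m J$ is the matrix of ones. Some value of
$\Psi$ is within $\delta$ of $\m J$, so all of them are within distance
$1$ of $\m J$. This is false for the value $\m I$.

(iii) The $k$th largest Cholesky reach equals $v$ when
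$L-\binom{v+1}2<k\le L-\binom v2$. If $v\ge2$, part (i) with $s=v-2$
shows that at least $k$ parameters of $\Psi$ have reach $v-1$ or more. If
$v=1$ the claim is trivial. Averaging over $k$ gives the bound
$(2K-1)/3-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cond}]
We need two linear subspaces. The first is given by the theorem of
\citet{kashin1977}: for every $\theta\in(0,1)$ there is a $c>0$ such
that, for every $L$, some subspace $\mathcal U\subseteq\mathbb R^L$ of
codimension at most $\theta L$ satisfies
\begin{equation}
\sum_f|z_f|\ge c\,\Bigl(L\sum_fz_f^2\Bigr)^{1/2}
\quad\text{for all }\m z\in\mathcal U .
\label{eq:kashin}
\end{equation}
We take $\theta=\varepsilon/3$.

The second is a standard construction from coding theory
\citep{roth1991}. Let $r=\lfloor\varepsilon K/8\rfloor$, and let
$\mathcal V$ consist of the symmetric matrices $\m Z$ with
\[
\sum_{i=1}^{K-b}i^{\,k}Z_{i,i+b}=0
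\qquad(b=0,\dots,K-1;\ k=0,\dots,r-1).
\]
Its codimension is at most $Kr\le\varepsilon L/3$ when $K\ge4$. Since
Vandermonde matrices are non-singular, each diagonal of such a $\m Z$ is
zero or has more than $r$ non-zero elements. If $\m Z\ne\m 0$, the rows
and columns of the non-zero elements of its outermost non-zero upper
diagonal form a non-singular triangular submatrix. Thus every non-zero
matrix in $\mathcal V$ has rank greater than $r$.

Let $\m Z$ now range over the sphere $\tr(\m Z^2)=K$ in the
$(L+K)$-dimensional space of symmetric matrices. Let $\m T(\m Z)$ be
obtained by truncating the eigenvalues of $\m Z$ to $[-1/4,1/4]$, and let
$\boldsymbol\Delta(\m Z)$ be its off-diagonal part. Both maps are
continuous and odd, and $\|\boldsymbol\Delta(\m Z)\|\le1/2$.

Put $s=\lfloor K^{1/2-\varepsilon}\rfloor$. Suppose that fewer than
$(1-\varepsilon)L$ parameters have reach greater than $s$, and let
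$\sigma_*$ denote those coordinates of $\sigma$. The conditions
\begin{gather*}
\operatorname{diag}\m T(\m Z)=\m 0,\qquad
(\Delta_f(\m Z))_f\in\mathcal U,\qquad
\m Z-\m T(\m Z)\in\mathcal V,\\
\sigma_*(\m I+\boldsymbol\Delta(\m Z))
-\sigma_*(\m I-\boldsymbol\Delta(\m Z))=\m 0
\end{gather*}
require fewer than $L+K$ continuous odd functions to vanish. By the
Borsuk--Ulam theorem they have a common solution $\m Z$.

At this solution $\m Z-\m T(\m Z)\ne\m 0$, because $\|\m Z\|\ge1$. Its
rank therefore exceeds $r$, so more than $r$ eigenvalues of
$\boldsymbol\Delta=\m T(\m Z)$ equal $\pm1/4$. Hence
$\sum_f\Delta_f^2\ge(r+1)/32\ge\varepsilon K/256$, and (\ref{eq:kashin})
gives
\[
\frac1L\sum_f|\Delta_f|\ge\frac{c\sqrt\varepsilon}{16}\,K^{-1/2}.
\]
On the other hand, fix the parameters of reach greater than $s$ at their
common value $\sigma_*(\m I\pm\boldsymbol\Delta)$. The resulting link is
$(s,0)$-local and produces both $\m I+\boldsymbol\Delta$ and
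$\m I-\boldsymbol\Delta$. By Theorem~\ref{thm:range}(ii), with
$\varepsilon/2$ in place of $\varepsilon$,
\[
\frac2L\sum_f|\Delta_f|\le
C(a,\varepsilon/2)\,K^{-1/2-\varepsilon/2}\log K .
\]
The two bounds are contradictory for large $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sym}]
By (\ref{eq:equiv}), whether $\gamma_e$ moves correlation $f$ depends
only on whether the pairs $e$ and $f$ are equal, share one variable, or
are disjoint.

There are finitely many symmetric matrices $\m S$ with zero diagonal and
elements in $\{0,\pm1\}$. By compactness of $\Cb$, there is a sequence
$t_n\to\infty$ along which
\[
\m R(\m S)=\lim_{n\to\infty}\Psi(t_n\m S)
\]
exists for all of them. These limits are positive semidefinite and
inherit (\ref{eq:equiv}). If row $j$ of $\m S$ is zero, reversing the
sign of variable $j$ fixes $\m S$, so $R_{ij}(\m S)=0$ for $i\ne j$. If
$\m S\ne\m 0$, then $\m R(\m S)$ is singular, since otherwise
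$t_n\m S=\Psi^{-1}(\Psi(t_n\m S))$ would converge. Write $\m E_{ij}$ for
the matrix with ones in positions $(i,j)$ and $(j,i)$ and zeros
elsewhere.

(i) These properties give $\m R(\m 0)=\m I$ and
$\m R(\m E_{12})=\m I+\kappa\m E_{12}$ with $\kappa=\pm1$. So each
parameter moves its own correlation. Suppose that no parameter moves a
correlation with which it shares exactly one variable. Then
$\m R(\m E_{12}+\m E_{13})$ has $R_{12}=R_{13}=\kappa$ and $R_{23}=0$. Its
leading $3\times3$ determinant is $-1$, which is impossible.

(ii) Suppose that no parameter moves a disjoint correlation. Then
\begin{equation}
R_{ij}(\m S)\text{ depends only on rows $i$ and $j$ of }\m S.
\label{eq:rows}
\end{equation}

Consider first the signed four-cycle
$\m S=\m E_{12}+\m E_{23}-\m E_{35}+\m E_{15}$. Any two signings of a
cycle with the same product of signs differ by sign reversals of
variables. So every symmetry of this cycle can be combined with sign
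reversals to fix $\m S$. It follows that $R_f(\m S)S_f$ has the same
value $x$ on all four edges. Exchanging variables $2$ and $5$ and
reversing the sign of variable $3$ also fixes $\m S$. This gives
$R_{13}(\m S)=0$, and by symmetry $R_{25}(\m S)=0$. Thus
$\m R(\m S)=\m I+x\m S$. On the four variables of the cycle
$\m S^2=2\m I$, so singularity of $\m R(\m S)$ implies that
\[
x=\pm1/\sqrt2 .
\]

Consider next the five-cycle
$\m A=\m E_{12}+\m E_{23}+\m E_{34}+\m E_{45}+\m E_{15}$, and let $\m A'$
be the sum of $\m E_{ij}$ over the other five pairs in $\{1,\dots,5\}$.
By the symmetries of the cycle, both $\m R(\m A)-\m I$ and
$\m R(-\m A)-\m I$ are linear combinations of $\m A$ and $\m A'$. Rows
$1$ and $2$ of $\m A$ are the same as those of $\m S$, so (\ref{eq:rows})
gives $\m R(\m A)=\m I+x\m A+y\m A'$ for some $y$.

Reversing the signs of variables $2$ and $5$ turns $-\m A$ into
$\m A-2\m E_{34}$, which agrees with $\m A$ in rows $1$, $2$ and $5$. By
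(\ref{eq:rows}) and equivariance, $R_{12}(-\m A)=-x$ and
$R_{25}(-\m A)=y$. Therefore
\[
\m R(\pm\m A)=\m I\pm x\m A+y\m A' .
\]
On the first five variables these matrices are circulant, with
eigenvalues $1\pm2x\cos\theta+2y\cos2\theta$ for multiples $\theta$ of
$2\pi/5$. Both are singular, so there are such multiples $\theta$ and
$\phi$ with
\[
1+2x\cos\theta+2y\cos2\theta=0,\qquad
1-2x\cos\phi+2y\cos2\phi=0 .
\]
Eliminating $y$ gives
\[
(\cos2\phi-\cos2\theta)
+2x(\cos\theta\cos2\phi+\cos\phi\cos2\theta)=0 .
\]
All the cosines lie in $\mathbb Q(\sqrt5)$, and $x$ does not. Both
brackets must therefore vanish. For multiples of $2\pi/5$, the equality
$\cos2\phi=\cos2\theta$ implies that $\cos\phi=\cos\theta$. The second
bracket is then $2\cos\theta\cos2\theta$, which is not zero. This
contradiction shows that each parameter also moves every disjoint
correlation, which together with (i) proves (ii).
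\end{proof}

\begin{thebibliography}{99}

\bibitem[Alfakih et~al.(2013)]{alfakih2013}
Alfakih, A. Y., Taheri, N., \& Ye, Y. (2013). On stress matrices of
$(d+1)$-lateration frameworks in general position. \emph{Mathematical
Programming}, 137, 1--17.

\bibitem[Alon et~al.(1995)]{alon1995}
Alon, N., Yuster, R., \& Zwick, U. (1995). Color-coding. \emph{Journal of
the ACM}, 42, 844--856.

\bibitem[Archakov and Hansen(2021)]{archakov2021}
Archakov, I., \& Hansen, P. R. (2021). A new parametrization of
correlation matrices. \emph{Econometrica}, 89, 1699--1715.

\bibitem[Archakov and Hansen(2026)]{archakov2026}
Archakov, I., \& Hansen, P. R. (2026). Box--Cox transformations of
correlation matrices. arXiv:2611.09790.

\bibitem[Barnard et~al.(2000)]{barnard2000}
Barnard, J., McCulloch, R., \& Meng, X.-L. (2000). Modeling covariance
matrices in terms of standard deviations and correlations, with
application to shrinkage. \emph{Statistica Sinica}, 10, 1281--1311.

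\bibitem[Bedford and Cooke(2002)]{bedford2002}
Bedford, T., \& Cooke, R. M. (2002). Vines: A new graphical model for
dependent random variables. \emph{Annals of Statistics}, 30, 1031--1068.

\bibitem[Blekherman et~al.(2022)]{blekherman2022}
Blekherman, G., Dey, S. S., Molinaro, M., \& Sun, S. (2022). Sparse PSD
approximation of the PSD cone. \emph{Mathematical Programming}, 191,
981--1004.

\bibitem[Boman et~al.(2005)]{boman2005}
Boman, E. G., Chen, D., Parekh, O., \& Toledo, S. (2005). On factor width
and symmetric $H$-matrices. \emph{Linear Algebra and its Applications},
405, 239--248.

\bibitem[DeVore et~al.(1989)]{devore1989}
DeVore, R. A., Howard, R., \& Micchelli, C. (1989). Optimal nonlinear
approximation. \emph{Manuscripta Mathematica}, 63, 469--478.

\bibitem[Hansen and Tong(2026)]{hansen2026}
Hansen, P. R., \& Tong, C. (2026). A balanced parametrization of
correlation matrices. arXiv:2610.14511.

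\bibitem[Hayashi(2002)]{hayashi2002}
Hayashi, M. (2002). Optimal sequence of quantum measurements in the sense
of Stein's lemma in quantum hypothesis testing. \emph{Journal of Physics
A}, 35, 10759--10773.

\bibitem[Kashin(1977)]{kashin1977}
Kashin, B. S. (1977). Diameters of some finite-dimensional sets and
classes of smooth functions. \emph{Izvestiya Akademii Nauk SSSR, Seriya
Matematicheskaya}, 41, 334--351.

\bibitem[Laurent and Varvitsiotis(2014)]{laurent2014}
Laurent, M., \& Varvitsiotis, A. (2014). Positive semidefinite matrix
completion, universal rigidity and the Strong Arnold Property.
\emph{Linear Algebra and its Applications}, 452, 292--317.

\bibitem[Lewandowski et~al.(2009)]{lewandowski2009}
Lewandowski, D., Kurowicka, D., \& Joe, H. (2009). Generating random
correlation matrices based on vines and extended onion method.
\emph{Journal of Multivariate Analysis}, 100, 1989--2001.

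\bibitem[Pinheiro and Bates(1996)]{pinheiro1996}
Pinheiro, J. C., \& Bates, D. M. (1996). Unconstrained parametrizations
for variance-covariance matrices. \emph{Statistics and Computing}, 6,
289--296.

\bibitem[Pourahmadi(1999)]{pourahmadi1999}
Pourahmadi, M. (1999). Joint mean-covariance models with applications to
longitudinal data: Unconstrained parameterisation. \emph{Biometrika}, 86,
677--690.

\bibitem[Pourahmadi(2011)]{pourahmadi2011}
Pourahmadi, M. (2011). Covariance estimation: The GLM and regularization
perspectives. \emph{Statistical Science}, 26, 369--387.

\bibitem[Roth(1991)]{roth1991}
Roth, R. M. (1991). Maximum-rank array codes and their application to
crisscross error correction. \emph{IEEE Transactions on Information
Theory}, 37, 328--336.

\bibitem[Song and Parrilo(2023)]{song2023}
Song, D., \& Parrilo, P. A. (2023). On approximations of the PSD cone by
a polynomial number of smaller-sized PSD cones. \emph{Mathematical
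Programming}, 198, 733--785.

\bibitem[Wang and Daniels(2013)]{wang2013}
Wang, Y., \& Daniels, M. J. (2013). Bayesian modeling of the dependence
in longitudinal data via partial autocorrelations and marginal variances.
\emph{Journal of Multivariate Analysis}, 116, 130--140.

\bibitem[Zhang et~al.(2022)]{zhang2022}
Zhang, S., Kuha, J., \& Steele, F. (2022). Modelling correlation matrices
in multivariate dyadic data: Latent variable models for intergenerational
exchanges of family support. arXiv preprint, October 2022.

\bibitem[Zhang et~al.(2015)]{zhang2015}
Zhang, W., Leng, C., \& Tang, C. Y. (2015). A joint modelling approach
for longitudinal studies. \emph{Journal of the Royal Statistical Society,
Series B}, 77, 219--238.

\bibitem[Zwiernik(2025)]{zwiernik2025}
Zwiernik, P. (2025). Entropic covariance models. \emph{Annals of
Statistics}, 53. arXiv:2306.03590.

\end{thebibliography}

\end{document}
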